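# Resolving Schubert varieties in twisted affine flag varieties along a line segment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Richarz's theorem that Schubert varieties in twisted partial affine flag varieties have equivariant resolutions by contracted products of parahoric groups. The groups are read off from a line segment in the Bruhat–Tits building, and birationality follows from one tangent space computation. We then deduce the dimension and inclusion relations of Schubert varieties and treat the application to unitary local models.

## 0. Introduction

Let $k$ be an algebraically closed field, and let $G$ be a connected reductive group over $K=k((t))$, with loop group $LG$. A facet $F$ of the Bruhat–Tits building determines a parahoric group scheme $\mathcal P_F$ over $k[[t]]$. We call its positive loop group $P_F=L^+\mathcal P_F\subset LG$ a *parahoric group*. The quotient $\mathcal F_F=LG/P_F$ is the twisted affine flag variety of [PR1]. Reduced closures of orbits of parahoric groups in $\mathcal F_F$ are called Schubert varieties.

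Our subject is the following theorem. The case $F'=F$ is [R, Thm. 0.4]; for general $F'$ compare [R, Cor. 3.5].

**Theorem 0.1.** *Let $F,F'$ be facets in the closure of an alcove, and let $S$ be the reduced closure of a $P_{F'}$-orbit in the neutral component of $\mathcal F_F$. There are parahoric groups $P_1,\dots,P_d$ and $Q_1,\dots,Q_d$ with*

*(i) $Q_i\subset P_i\cap P_{i+1}$ for $i<d$,*

*(ii) $Q_d\subset P_d\cap P_F$,*

*(iii) $P_1=P_{F'}$,*

*such that multiplication defines a $P_1$-equivariant birational morphism*
$$P_1\times^{Q_1}\cdots\times^{Q_{d-1}}P_d/Q_d\longrightarrow S .$$
*It is an isomorphism over the open orbit. Its source is an iterated bundle with flag varieties as fibers, and is smooth and projective.*

There is no condition on $\operatorname{char}k$ or on the ramification of $G$.

The proof in [R], due to Perrin, follows the finite-dimensional construction in [BL, Ch. 9.1]. It splits off the stabilizer of $S$, proves a claim about longest coset representatives, and proceeds by induction. It relies on the closure relations among Bruhat cells, which are obtained from the ordinary Demazure resolution. Alternatively, one can start from the existence of reduced expressions for parabolic double cosets, due to Williamson [W, Prop. 1.3.4] and developed by Elias and Ko [EK]. Additivity of lengths must then be converted into birationality. For the finite-dimensional resolutions see also [L].

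We instead write the resolution down at once. An orbit corresponds to two points $x,y$ of the building, and we take the parahoric groups met along the segment $[x,y]$. The relative index of their Lie algebras is additive along the segment, because a linear function on a segment is monotone. This shows that the contracted product has an open orbit on which multiplication is unramified. It is injective there because an isometry fixing $x$ and $y$ fixes $[x,y]$.

The complete proof occupies §§1–2. It uses no length function, Bruhat order, Bruhat decomposition or Demazure resolution, and there is no induction over Schubert varieties. The dimension formula becomes a consequence.

**Corollary 0.2.** *The Schubert variety attached to $x,y$ has dimension equal to the number of walls, in an apartment through $x$ and $y$, that meet $[x,y]$ and do not contain $y$.*

From this we recover in §3 the dimension and inclusion relations of [R, Prop. 0.1, Cor. 0.2], and also Perrin's particular choice of the groups $P_i,Q_i$.

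Describing resolutions by galleries is an idea of Contou-Carrère [CC]; see [G]. For split groups over $\mathbb C$, Gaussent and Littelmann [GL] resolve Schubert varieties in the affine Grassmannian by one-skeleton galleries, including the gallery along the segment to a fundamental coweight. Folding geodesics is familiar from Kapovich and Millson [KM], and the analogy between reduced expressions and geodesics is pointed out in [EK]. Our contribution is the verification by Lemma 1.1, which treats all groups and all pairs of facets together.

Finally we turn to the application in [R, Thm. 0.5]. Consider a ramified unitary group in $n=2m+1$ variables, with signature $(r,s)$, $s<r$, level $\{m\}$ and residue characteristic different from $2$. Let $M_s^{\rm loc}\subset M_s^\wedge$ be the local model and the wedge local model. A bar denotes the geometric special fiber.

**Theorem 0.3.** *There is a projective morphism $\mathcal M_s\to M_s^\wedge$, which is an isomorphism on generic fibers, with the following properties.*

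*(i) $\overline{\mathcal M}_s$ is the union of $s+1$ irreducible, generically smooth divisors $Z_0,\dots,Z_s$ of dimension $rs$. They are the strict transforms of linearly ordered strata of $\overline M{}_s^\wedge$. Both $Z_0$ and $Z_s$ are smooth, and $Z_s\to\overline M{}_s^\wedge$ is surjective and birational. In particular $\overline M{}_s^\wedge$ is irreducible and generically reduced.*

*(ii) $\overline M{}_s^{\rm loc}=(\overline M{}_s^\wedge)_{\rm red}$. This is a Schubert variety, and $Z_s\to\overline M{}_s^{\rm loc}$ is a resolution as in Theorem 0.1.*

Our proof of this application keeps the strategy of [R], with the segment replacing the Weyl group calculations. The structure of $\overline M{}_s^{\rm loc}$ was first determined by Arzdorf [A].

**Notation.** Let $\mathscr B$ be the reduced building of $G$. For $x\in\mathscr B$, let $\mathcal P_x$ and $P_x$ be the groups attached to the facet containing $x$. The lattice $\mathfrak p_x=\operatorname{Lie}\mathcal P_x\subset\operatorname{Lie}G$ is the tangent space of $P_x$ at $1$. Let $G_1\subset G(K)$ be the kernel of the Kottwitz homomorphism.

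## 1. The building

We first list the standard facts that we use, and then prove one lemma.

**(B1)** The group $G(K)$ acts on $\mathscr B$ by isometries, and $gP_xg^{-1}=P_{gx}$. Two points $x,y$ lie in a common apartment, and $[x,y]$ is the unique geodesic joining them [BT1, §§2.5, 7.4]. The group $G_1$ is transitive on alcoves, and each $G_1$-orbit meets a closed alcove in exactly one point [BT2, 5.2.12]. The stabilizer of $x$ in $G_1$ is $P_x(k)$ [HR, Prop. 3].

**(B2)** Suppose $x$ lies in the closure of the facet of $z$. Then $P_z\subset P_x$, and $P_x/P_z$ is a flag variety of the reductive quotient of $\mathcal P_x\otimes k$. It is smooth, connected and projective, with tangent space $\mathfrak p_x/\mathfrak p_z$. Its dimension is the number of walls, in an apartment through $z$, that contain $x$ but not $z$. See [BT2, 4.6.33], [T, 3.5] and [PR1, §8].

**(B3)** Fix an apartment with an origin, and let $T$ be the corresponding maximal torus. For $x$ in this apartment, $\mathcal P_x$ has an open cell
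$$\prod_{a<0}\mathcal U_{a,x}\times\mathcal T^0\times\prod_{a>0}\mathcal U_{a,x}.$$
Here $a$ runs through the nondivisible relative roots, $\mathcal T^0$ is the connected Néron model of $T$, and $\mathcal U_{a,x}$ is a smooth model of the root group [BT2, §4.6]. If $a(x)\le a(y)$, then $\mathcal U_{a,x}(k[[t]])\subset\mathcal U_{a,y}(k[[t]])$, and this inclusion comes from a morphism of models [BT2, §1.7]. Passing to Lie algebras gives
$$\mathfrak p_x=\operatorname{Lie}\mathcal T^0\oplus\bigoplus_a\mathfrak u_{a,x},\qquad \mathfrak u_{a,x}\subset\mathfrak u_{a,y}\ \text{ whenever }a(x)\le a(y).$$

**(B4)** The quotient $LG/P_x$ is ind-projective, and $LG\to LG/P_x$ has sections étale locally. The $k$-points of its neutral component are $G_1/P_x(k)$ [PR1, Thms. 1.4, 5.1, §8].

For $x,y\in\mathscr B$, put
$$\delta(x,y)=\dim_k\ \mathfrak p_x/(\mathfrak p_x\cap\mathfrak p_y).$$

**Lemma 1.1.** *Let $z\in[x,y]$. Then*

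*(i) $P_x(k)\cap P_y(k)\subset P_z(k)$,*

*(ii) $\delta(x,y)=\delta(x,z)+\delta(z,y)$.*

*Proof.* An isometry fixing $x$ and $y$ fixes the geodesic between them, which gives (i). By (B3), we may check (ii) one root $a$ at a time. If $a(x)\le a(z)\le a(y)$, then $a$ contributes zero to all three terms. Otherwise $\mathfrak u_{a,x}\supset\mathfrak u_{a,z}\supset\mathfrak u_{a,y}$, and codimensions add. ∎

## 2. Equivariant resolution of Schubert varieties

Let $x,y\in\mathscr B$, and let $*$ be the base point of $LG/P_y$. Write $S^\circ(x,y)$ for the orbit $P_x\cdot *$ and $S(x,y)$ for its reduced closure.

Cut $[x,y]$ at consecutive points $x=x_0,x_1,\dots,x_d=y$ so that each open piece $(x_{i-1},x_i)$ lies in one facet. Let $z_i$ be the midpoint of that piece. If $x=y$, take $d=1$ and $z_1=x$. By (B2) we have $P_{z_i}\subset P_{x_{i-1}}\cap P_{x_i}$, so we may form
$$f:\ \widetilde S(x,y)=P_{x_0}\times^{P_{z_1}}\cdots\times^{P_{z_{d-1}}}P_{x_{d-1}}/P_{z_d}\longrightarrow LG/P_y,\qquad[p_1,\dots,p_d]\mapsto p_1\cdots p_d\cdot * .$$
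The source is an iterated étale locally trivial bundle with fibers $P_{x_{i-1}}/P_{z_i}$, and the partial products embed it in $\prod_i LG/P_{z_i}$. It is therefore a smooth irreducible projective variety.

The map $f$ is $P_x$-equivariant. On the varieties considered, $P_x$ acts through a smooth connected quotient of finite type, so the usual facts about orbits apply.

**Theorem 2.1.** *The morphism $f$ has image $S(x,y)$ and is an isomorphism over $S^\circ(x,y)$.*

*Proof.* Write $\widetilde S=\widetilde S(x,y)$ and $o=[1,\dots,1]$. Since $\mathfrak p_{z_i}\subset\mathfrak p_{x_i}$, we have $\delta(z_i,x_i)=0$. Hence (B2) and Lemma 1.1(ii) give
$$\dim\widetilde S=\sum_i\delta(x_{i-1},z_i)=\sum_i\delta(x_{i-1},x_i)=\delta(x,y).$$
Consider the differentials of the orbit map of $o$ and of $f$:
$$\mathfrak p_x\longrightarrow T_o\widetilde S\longrightarrow T_*(LG/P_y).$$
The composite has kernel $\mathfrak p_x\cap\mathfrak p_y$, so its rank is $\delta(x,y)=\dim T_o\widetilde S$. The first arrow is therefore surjective and the second injective. Thus the orbit $U=P_x\cdot o$ is open in $\widetilde S$, and $f|_U$ is unramified.

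If $p\in P_x(k)$ fixes $*$, then $p$ lies in every $P_{z_i}(k)$ by Lemma 1.1(i), so $p$ fixes $o$. Hence $U\to S^\circ(x,y)$ is a bijective unramified morphism of smooth varieties, and so an isomorphism.

As $\widetilde S$ is projective and $U$ is dense, the image of $f$ is $S(x,y)$. Finally, $U$ is the image of a section of $f$ over $S^\circ(x,y)$. It is thus closed, as well as dense, in $f^{-1}(S^\circ(x,y))$, and the two agree. ∎

Theorem 0.1 follows by folding the segment into one alcove.

*Proof of Theorem 0.1.* Let $C$ be an alcove whose closure contains $F$ and $F'$, and pick $x\in F'$ and $y_0\in F$. By (B4), $S$ is the closure of the orbit of $gP_F$ for some $g\in G_1$. Put $y=gy_0$. Right multiplication by $g$ identifies $LG/P_y$ with $\mathcal F_F$, and $S(x,y)$ with $S$. So $[p_1,\dots,p_d]\mapsto p_1\cdots p_d\,gP_F$ resolves $S$, and it remains to absorb $g$.

Choose $h_1,\dots,h_d\in G_1$ with $[x_{i-1},x_i]\subset h_i\overline C$, and set $h_0=1$, $h_{d+1}=g$. For $0\le i\le d$, the points $h_i^{-1}x_i$ and $h_{i+1}^{-1}x_i$ lie in $\overline C$, so they coincide by (B1). Hence $h_{i+1}h_i^{-1}\in P_{x_i}(k)$, and we may define
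$$P_{i+1}=h_i^{-1}P_{x_i}h_i=h_i^{-1}P_{x_i}h_{i+1}=h_{i+1}^{-1}P_{x_i}h_{i+1},\qquad Q_i=h_i^{-1}P_{z_i}h_i .$$
Then $P_1=P_{F'}$, $P_{d+1}=P_F$, and $Q_i\subset P_i\cap P_{i+1}$ for $1\le i\le d$. The substitution $p_i\mapsto h_{i-1}^{-1}p_ih_i$ is a $P_1$-equivariant isomorphism
$$\widetilde S(x,y)\cong P_1\times^{Q_1}\cdots\times^{Q_{d-1}}P_d/Q_d .$$
The product of the new coordinates is $p_1\cdots p_d\,h_d$. Since $h_d^{-1}g\in P_{d+1}=P_F$, multiplication on the right-hand side is the resolution above. ∎

**Remark 2.2.** Theorem 2.1 applies to all pairs of facets and all components of $\mathcal F_F$. The hypotheses of Theorem 0.1 serve only to remove the translation by $g$.

## 3. Dimension and inclusion relations

*Proof of Corollary 0.2.* A wall that meets $[x,y]$ and misses $y$ meets the segment in a single point. That point is $x_{i-1}$ for a unique $i$. The walls arising for a given $i$ are exactly those containing $x_{i-1}$ but not $z_i$. Apply (B2) and Theorem 2.1. ∎

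Fix an apartment and an alcove $C$ in it, and put $B=P_C$. Let $\widetilde W\supset W_{\rm af}$ be the Iwahori–Weyl group and the affine Weyl group, with length $l$ and Bruhat order $\le$. For facets $F,F'\subset\overline C$, let $W_F,W_{F'}$ be their stabilizers in $W_{\rm af}$, and fix $y_0\in F$. From here on we also use the Bruhat decomposition and the Tits system of $G_1$ [HR].

Let $S_w$ be the closure of $P_{F'}wP_F/P_F$, and let $X_w$ be the closure of $BwP_F/P_F$.

**Proposition 3.1.** *(i) We have*
$$\dim S_w=\max_{u\in W_{F'}}\ \min_{v\in W_F}\ l(uwv).$$
*This value is attained at a unique element of $W_{F'}wW_F$ that is minimal in its coset modulo $W_F$. Call such elements distinguished.*

*(ii) If $w$ is distinguished, then $S_w$ is the disjoint union of the orbits $P_{F'}vP_F/P_F$ with $v$ distinguished and $v\le w$.*

*Proof.* Let $c\in C$ and $y=wy_0$. By Corollary 0.2, $\dim X_w$ is the number of walls strictly separating $C$ from $y$. These walls separate $C$ from every alcove $wvC$ with $v\in W_F$. Exactly one of these alcoves is separated from $C$ by no further wall, namely the one that $[y,c]$ enters first. Thus $\dim X_w=\min_v l(wv)$, with a unique minimizer.

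The irreducible variety $P_{F'}wP_F/P_F$ is the union of the finitely many $B$-orbits indexed by the cosets $uwW_F$. Exactly one of them is dense, and the others have smaller dimension. This proves (i).

For (ii), let first $w\in W_{\rm af}$, and take a segment from $C$ to $wC$ that crosses walls one at a time. It spells a reduced word $s_1\cdots s_l$ for $w$, and folding it gives the groups $B,P_{s_1},\dots,P_{s_l}$, with all $Q_i=B$. So the closure of $BwB/B$ is
$$P_{s_1}\cdots P_{s_l}/B=\bigcup_{v\le w}BvB/B .$$
Translating by elements of length zero extends this to $\widetilde W$. Projecting to $\mathcal F_F$ shows that $X_w$ is the union of the $BvP_F/P_F$ with $v\le w$.

For distinguished $w$ we have $S_w=X_w$. A distinguished $v$ is the Bruhat-smallest element of $vW_F$. Hence $vP_F\in X_w$ if and only if $v\le w$. ∎

**Corollary 3.2.** *Let $x$ be a special vertex, and let $\Sigma_0$ be the reduced root system whose affine Weyl group is $W_{\rm af}$. For a dominant or antidominant translation $\mu$,*
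$$\dim S(x,x+\mu)=|\langle\mu,2\rho\rangle|,$$
*where $2\rho$ is the sum of the positive roots of $\Sigma_0$.*

*Proof.* Each positive root $a$ contributes $|\langle\mu,a\rangle|$ walls to Corollary 0.2. ∎

We can also recover the sequence of [R, Thm. 3.4]. Let $w\in W_{\rm af}$ be minimal in $wW_F$. The simple reflections $s$ for which $P_s$ stabilizes $X_w$ generate a finite group $W(w)$, because $X_w$ has finitely many $B$-orbits. The corresponding parahoric group $P(w)$ is the largest one that contains $B$ and stabilizes $X_w$.

Write $w=w_1v$, with $w_1\in W(w)$ and $v$ minimal in $W(w)w$. Let $Q$ be the parahoric group $P(w)\cap P(v)$.

**Corollary 3.3.** *Multiplication $P(w)\times^QX_v\to X_w$ is birational, and $w_1\ne1$ unless $w=1$.*

*Proof.* Choose $x\in\overline C$ with $P_x=P(w)$ and put $y=vy_0$, so that $X_w=S(x,y)$. By minimality of $v$, no wall through $x$ separates $C$ from $vC$. Hence the first midpoint $z=z_1$ lies in $\overline C$.

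Every wall through $z$ contains $y$. So the inclusion $X_v\subset S(z,y)$ is an equality, both dimensions being the number of walls strictly separating $C$ from $y$. In particular $P_z\subset Q$. The birational morphism $f$ now factors into surjections
$$\widetilde S(x,y)=P_x\times^{P_z}\widetilde S(z,y)\longrightarrow P(w)\times^QX_v\longrightarrow X_w ,$$
and the first assertion follows.

If $w\neq1$, choose a simple reflection $s$ with $sw<w$. By Proposition 3.1(i), the $P_s$-orbit of $wP_F$ has closure $X_w$. So $s\in W(w)$ and $w_1\neq 1$. ∎

Iterating gives Perrin's resolution and the length-additive decomposition $w=w_1\cdots w_d$ of [R, Thm. 3.4]. This decomposition is unique in the sense that the recipe involves no choices. The resolution property alone does not determine it: for $F=C$ and $w=sts$ in type $A_2$, both $(sts)$ and $(st)(s)$ have that property.

## 4. Example of an odd ramified unitary group

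Let $\operatorname{char}k\ne2$, $u^2=t$ and $n=2m+1\ge3$. Let $G$ be the special unitary group of $k((u))^n$ with the hermitian form $\phi(e_i,e_{n+1-j})=\delta_{ij}$. For $0\le j<n$, put
$$\Lambda_j=\langle u^{-1}e_1,\dots,u^{-1}e_j,e_{j+1},\dots,e_n\rangle_{k[[u]]},$$
and extend by $\Lambda_{j+n}=u^{-1}\Lambda_j$. For nonempty $J\subset\{0,\dots,m\}$, let $P_J$ be the parahoric group stabilizing the $\Lambda_j$ with $j\in J$. The map $g\mapsto g\Lambda_m$ embeds $LG/P_{\{m\}}$ in the ind-scheme of lattices [PR1, Thm. 4.1].

The apartment is $\mathbb R^m$, with walls $\xi_i\pm\xi_j\in\mathbb Z$ and $2\xi_i\in\mathbb Z$ [PR2, §2]. Put $\mu_p=(1^{(p)},0^{(m-p)})$ for $0\le p\le m$. The vertices of the base alcove are the points $\mu_p/2$, with parahoric groups $P_{\{m-p\}}$.

The segment $[0,\mu_p]$ needs to be cut only at its midpoint. The reflections $\xi_i\mapsto1-\xi_i$ for $i\le p$ together fold its second half onto its first. Hence the Schubert variety $S_p$ of $\mu_p$ is resolved by
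$$\widetilde S_p=P_{\{m\}}\times^{Q}P_{\{m-p\}}/Q,\qquad Q=P_{\{m-p,\,m\}} .$$

To describe this by linear algebra, put $V=u^{-1}\Lambda_m/\Lambda_{-m}$. This space has dimension $4m+1$, and the coefficient of $u^{-2}$ in $\phi$ is a nondegenerate symmetric form $(\ ,\ )$ on it. Multiplication by $u$ is a skew-adjoint operator $\Pi$ with $\Pi^2=0$. Its image $D=\Lambda_m/\Lambda_{-m}$ is maximal isotropic, and carries the symplectic form $\omega(\Pi a,b)=(a,b)$. We write $\perp$ for orthogonals in $V$, and a superscript $\omega$ for orthogonals in $D$.

Let $Y_p$ be the variety of pairs $(A,H)$, where $A\subset D$ is $\omega$-isotropic of dimension $p$, and $H\subset V$ is maximal isotropic with $A^\omega\subset H$.

**Lemma 4.1.** *There is an isomorphism $\widetilde S_p\cong Y_p$ under which the resolution sends $(A,H)$ to the preimage of $H$ in $u^{-1}\Lambda_m$. The dimension of $Y_p$ is $p(n-p)$.*

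*Proof.* Send $[g_1,g_2]$ to the pair with
$$A^\omega=g_1\Lambda_{m-p}/\Lambda_{-m},\qquad H=g_1g_2\Lambda_m/\Lambda_{-m}.$$
The reductive quotient for $P_{\{m\}}$ is $\mathrm{Sp}(D)$. That for $P_{\{m-p\}}$ is $\mathrm{Sp}_{2m-2p}\times\mathrm{SO}(\Lambda_{m+1+p}/\Lambda_{m-p})$ [T, 3.11], and the last space is $(A^\omega)^\perp/A^\omega$ at the base point.

So by (B2), $P_{\{m\}}/Q$ is the variety of subspaces $A$, and $P_{\{m-p\}}/Q$ is the variety of subspaces $H$ for the base point $A$. Our map is equivariant and is an isomorphism on the base and on a fiber, hence an isomorphism. Corollary 3.2 gives the dimension. ∎

## 5. Application to local models

We recall the moduli problems from [PR2, §1] and [R, §5]. After an unramified base change, the unitary group is defined by a ramified quadratic extension $K_1/K_0$ of complete discretely valued fields with residue field $k$. Choose a uniformizer $\pi$ of $K_1$ with $\pi^2\in K_0$.

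Define $\lambda,\lambda'\subset K_1^n$ like $\Lambda_m,\Lambda_{m+1}$, with $\pi$ in place of $u$. They are dual under $(\ ,\ )=\frac12\operatorname{Tr}\phi$. Let $i:\lambda\to\lambda'$ be the inclusion and $j:\lambda'\to\lambda$ multiplication by $\pi$. For an $\mathcal O_{K_1}$-algebra $R$, put $\lambda_R=\lambda\otimes_{\mathcal O_{K_0}}R$ and $\Pi=\pi\otimes1$.

An $R$-point of $M_s^\wedge$ is a subbundle $E\subset\lambda_R$ of rank $n$, with orthogonal $E'\subset\lambda'_R$, such that:

- $iE\subset E'$ and $jE'\subset E$;
- $\Pi|E$ has characteristic polynomial $(X-\pi)^s(X+\pi)^r$;
- $\wedge^{r+1}(\Pi-\pi)$ and $\wedge^{s+1}(\Pi+\pi)$ vanish on $E$ and on $E'$.

The generic fiber is a Grassmannian of dimension $rs$, and $M_s^{\rm loc}$ is its scheme-theoretic closure.

A point of $\mathcal M_s$ consists of $E$ and a subbundle $A\subset E'$ of rank $s$ with $(\Pi+\pi)E'\subset A$ and $(\Pi-\pi)A=0$. Forgetting $A$ is projective. It is an isomorphism on generic fibers, where $A$ must be the $\pi$-eigenspace of $\Pi$.

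On special fibers we have closed immersions $\overline M{}_0^\wedge\subset\dots\subset\overline M{}_s^\wedge$. The strata are the open subschemes $M_p^\circ=\overline M{}_p^\wedge\setminus\overline M{}_{p-1}^\wedge$ of $\overline M{}_p^\wedge$.

Identify $\lambda_k$ with $u^{-1}\Lambda_m/u\Lambda_m$. This embeds $\overline M{}_s^\wedge$ in the ind-scheme of lattices. The kernel of $i$ on $\lambda_k$ is spanned by $\kappa=\pi e_{m+1}$. Its image $\kappa^\perp\subset\lambda'_k$, with the form $(ia,ib):=(a,ib)$, becomes the space $V$ of §4, up to the sign of the form. Moreover $\ker(\Pi|\lambda_k)=i^{-1}D$.

*Proof of Theorem 0.3.*

**Step 1: good points.** Call a point $E$ over a $k$-algebra $R$ *good* if $\kappa\in E$. Then $H=iE$ is a subbundle of $V_R$ of rank $2m$, with $E=i^{-1}H$ and $E'=H^\perp$. The first moduli condition becomes $H\subset H^\perp$ and $\Pi H^\perp\subset H$. By the definition of $\omega$, any subbundle $H\subset V_R$ satisfies
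$$(\Pi H^\perp)^\omega=H\cap D_R .\tag{5.1}$$

Every $k$-point is good, since $iE$ is isotropic in $V$ and so has dimension less than $n$. At such a point $\ker(\Pi|E)=i^{-1}(H\cap D)$, so (5.1) shows that $\Pi$ has the same rank on $E$ and on $E'$. Thus $\Pi$ has constant rank $p$ on both over $M_p^\circ$, and its kernels and images there are subbundles.

**Step 2: the map from $Y_p$.** For $(A,H)\in Y_p(R)$, formula (5.1) gives
$$\Pi H^\perp\subset A\subset A^\omega\subset H .$$
Put $E=i^{-1}H$. Then $\Pi$ maps $E'$ into the rank $p$ subbundle $A$, which it kills. It maps $E$ into the corank $p$ subbundle $i^{-1}A^\omega$, which it also kills. The remaining moduli conditions follow. We obtain a proper monomorphism, hence a closed immersion, $Y_p\to\overline{\mathcal M}_p$.

Conversely, let $E$ be good and suppose $A_0=\Pi H^\perp$ is a subbundle. Then $A_0\subset H\cap D_R=A_0^\omega$, and every isotropic $A\supset A_0$ of rank $p$ gives a point of $Y_p$ over $E$.

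Hence $Y_p\to\overline M{}_p^\wedge$ is surjective. Over $M_p^\circ$ we must have $A=A_0$, so the preimage of $M_p^\circ$ maps isomorphically onto the closed subscheme of good points of $M_p^\circ$. This preimage is open, and it is nonempty because $H$ can be chosen with $H\cap D=A^\omega$.

**Step 3: smoothness of the strata.** Let $E\in M_p^\circ(k[\varepsilon])$, with reduction $E_0$ and $H_0=iE_0$. Since $\ker(\Pi|E)$ is a subbundle, $\kappa$ lifts to an element $\kappa+\varepsilon b$ of it, and then $ib\in D$.

Isotropy of $iE$ gives $ib\perp H_0$. As $ib$ is isotropic and $H_0$ is maximal isotropic, $ib\in H_0$. So $b\in E_0$ and $\varepsilon b\in E$, whence $\kappa\in E$.

Thus $M_p^\circ$ has the same points and tangent spaces as its smooth closed subscheme of good points, and the two are equal. Therefore $M_p^\circ$ is smooth and irreducible of dimension $p(n-p)$.

**Step 4: the components.** Over $M_p^\circ$, the scheme $\overline{\mathcal M}_s$ is the Grassmann bundle of rank $s-p$ subbundles of $\ker(\Pi|E')/\Pi E'$, which has rank $n-2p$. This bundle is smooth and irreducible of dimension
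$$p(n-p)+(s-p)(n-s-p)=rs .$$
Its closure is $Z_p$, and the $Z_p$ cover $\overline{\mathcal M}_s$. They have codimension one in $\mathcal M_s$.

The scheme $Z_0$ is a Grassmannian. By Steps 2 and 3, $Z_s=Y_s$, and this maps onto $\overline M{}_s^\wedge$, isomorphically over $M_s^\circ$. This proves (i).

**Step 5: the local model.** By Lemma 4.1, $Z_s\to(\overline M{}_s^\wedge)_{\rm red}$ is the resolution $\widetilde S_s\to S_s$. The variety $S_s$ is normal, since Schubert varieties of tamely ramified simply connected groups are normal [PR1, Thm. 8.4].

By flatness, $\overline M{}_s^{\rm loc}$ has dimension $rs$. It therefore has the same support as $\overline M{}_s^\wedge$, and it is generically reduced by (i). Hironaka's lemma [EGA, 5.12.8] applies: an integral flat scheme of finite type over a complete discrete valuation ring has reduced special fiber if that fiber is irreducible, generically reduced and has normal reduction. This proves (ii). ∎
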